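\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\BDelivery}{\textsc{Budgeted\-Delivery}\xspace}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\NP}{$\mathrm{NP}$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Collective delivery on trees by energy-constrained agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $k$ mobile agents that stand on the nodes of a tree (with $n$ nodes and with edge lengths) and must bring one package from a node $s$ to a node $t$ at distance $\Delta$. Agent $i$ can travel a total distance of at most its \emph{budget} $B_i$, and the package may change hands anywhere.

In 2014, Chalopin, Jacob, Mihal\'ak and Widmayer proved that deciding whether delivery is possible is weakly \NP-complete already on paths. For integer inputs they gave an algorithm with running time $\bigO(\Delta^2k^{1+4\log\Delta})$. Whether there is a pseudo-polynomial algorithm has remained open.

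We show that there is one, with running time $\bigO(n+k^9\Delta^{10})$ on trees. We also give a fully polynomial approximation scheme for the budgets: with $\bigO(n+(k/\epsilon)^{10})$ arithmetic operations we either find a schedule for the budgets $(1+\epsilon)B_i$ or conclude that the budgets $B_i$ do not suffice. Both results extend to rings.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A battery limits how far a drone or a small robot can move. A fleet can still transport a package beyond the range of any single member, by passing it along in a relay. Planning such a relay is delicate, because an agent spends energy on reaching the package as well as on carrying it. Delaying an agent's turn lets the package come closer to it, so that it can carry the package farther. The price is that other agents have to do the work in the meantime.

Here we consider the basic question of whether a given fleet can deliver a single package at all. On general graphs this question is well understood. It is strongly \NP-hard even for planar graphs, and the factor by which an efficient algorithm has to overdraw the batteries is exactly $3$~\cite{CDMPW13,BCD20}. On paths and trees, only weak \NP-hardness is known, while the fastest known algorithm is superpolynomial even if all numbers are small~\cite{CJMW14}. In this paper we close this gap.

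\paragraph{Our model.}
The input is a tree $G$ on $n$ nodes with positive edge lengths, two distinct nodes $s,t$, and $k$ agents. Edges are continuous segments, $d(\cdot,\cdot)$ is the distance between two points, and $\Delta=d(s,t)$. Agent $i$ starts at node $p_i$ and has a budget $B_i>0$. The package starts at $s$. A \emph{schedule} is a finite list of moves, in each of which one agent walks to the package and carries it to another point. Agents need not return to their starting nodes.

\BDelivery asks for a schedule that brings the package to $t$ such that every agent $i$ travels a total distance of at most $B_i$. Individual rates of energy consumption are covered by this model, by dividing each battery by its rate. We look for two kinds of algorithms:
\begin{description}
\setlength{\itemsep}{0ex}
\item[(i)] \emph{Exact} algorithms for \emph{integer instances}, where all edge lengths and budgets are integers.
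\item[(ii)] \emph{$\gamma$-resource-augmented} algorithms for rational instances. These either return a schedule for the budgets $\gamma B_i$ or correctly report that there is none for the budgets $B_i$.
\end{description}

The following example shows the difficulty. Let $s=0$ on the real line, and let agent $1$ start at $6$ with budget $8$. If agent $2$ starts at $1$ with budget $2$, then the order $(1,2)$ takes the package to position $3$ and the order $(2,1)$ takes it to position $4$. If agent $2$ instead starts at $3$ with budget $4$, the two orders take it to positions $5$ and $4$. In both cases agent $2$ is closer to $s$, has the smaller budget, and can reach only a subinterval of what agent $1$ can reach. Yet the better order is different.

\paragraph{Our contribution.}
Our approach has a parallel in the work of B\"artschi, Graf and Mihal\'ak on agents with different velocities and unlimited batteries~\cite{BGM18}. Their exchange arguments let one agent take over part of the route and discard the agents that become superfluous. This shows that some optimum schedule uses the agents in sorted order. A dynamic program along that order then never has to record which agents are spent. With budgets the agents cannot be sorted in this way, as the example indicates. We show that exchange arguments still confine the deviations from a sorted order to a few known candidates, and that this is enough for a dynamic program.

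In Section~\ref{sec:preliminaries}, we describe each agent by a monotone function on the line. In Section~\ref{sec:order}, we sort the agents by the first point at which they can pick up the package, and we fix a canonical schedule. Consider an agent $i$ of this schedule, and those agents that follow $i$ in the sorted order, could have acted before $i$, but wait until after $i$. We prove that all of them belong to a pool of $\bigO(\log\Delta)$ agents which is determined by $i$ and two thresholds. Hence there are only polynomially many possibilities for this set.

The set does not include waiting agents that \emph{precede} $i$ in the sorted order, so a sweep from $s$ to $t$ cannot work with it alone. In Section~\ref{sec:exact}, we instead split the schedule recursively at its first agent in the sorted order. Each subproblem then depends on just two of the sets. This gives an exact algorithm with running time $\bigO(n+k^9\Delta^{10})$ (Theorem~\ref{thm:exact}).

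In Section~\ref{sec:approx}, we obtain a $(1+\epsilon)$-resource-augmented algorithm whose running time is polynomial in the input size and in $1/\epsilon$ (Theorem~\ref{thm:fptas}). Rounding the input to one common grid does not achieve this, since the budgets may differ by exponential factors. We therefore prove the characterization for a model in which every agent has its own resolution. We also derive an approximation scheme for the smallest sufficient batteries, and extend the results to rings. Section~\ref{sec:discussion} lists open questions.

\paragraph{Comparison to related work.}
Anaya et al.~\cite{ACCLPV16} studied convergecast and broadcast by agents with limited energy. Chalopin, Das, Mihal\'ak, Penna and Widmayer~\cite{CDMPW13} introduced the delivery problem. For a single source in a general graph they gave a $3$-resource-augmented algorithm, and a $2$-approximation of the smallest sufficient common budget. B\"artschi et al.~\cite{BCD20} showed that no factor below $3$ is possible in general unless $\mathrm P=\mathrm{NP}$. The problem becomes polynomial on trees if agents must return to their starting nodes~\cite{BCD20}, or if they can exchange energy~\cite{CDMR16}. With unlimited batteries, one can minimize in polynomial time either the total energy~\cite{BCD17} or the delivery time~\cite{BGM18,CEP19}.

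The closest earlier work is that of Chalopin, Jacob, Mihal\'ak and Widmayer~\cite{CJMW14}. They proved that \BDelivery on paths is weakly \NP-complete and solved integer instances in time $\bigO(\Delta^2k^{1+4\log\Delta})$, leaving the existence of a pseudo-polynomial algorithm open. Later papers still quote this result (see e.g.~\cite{CKKM21}), and we know of no improvement, nor of a polynomial-time approximation scheme for paths. The logarithm in their exponent stems from a doubling argument that limits \emph{how many} agents can be waiting. Part~(i) in the proof of Lemma~\ref{lem:pool} is an argument of the same kind. What is new is that we also limit \emph{which} agents can be waiting, and the recursion that exploits this. Splitting a sequence recursively at its minimum is the standard Cartesian tree construction~\cite{Vui80}. Our proofs do not depend on any of the cited results.

\section{Preliminaries}
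\label{sec:preliminaries}

All logarithms are binary. We identify the $s$-$t$-path of $G$ with the interval $[0,\Delta]$, where $s=0$. Let $a_i$ be the point of this path closest to $p_i$, and let $\rho_i=B_i-d(p_i,a_i)$ be the budget that remains on arrival there. These values can be computed in time $\bigO(n+k)$. Agents with $\rho_i\le0$ cannot move the package along the path, and we discard them. If agent $i$ picks up the package at $x\in[0,\Delta]$, it can advance it up to
\[
 h_i(x)=x+\max\{0,\ \rho_i-|x-a_i|\}
 =\begin{cases}
 \min\{2x-(a_i-\rho_i),\ a_i+\rho_i\} & \text{if } |x-a_i|\le\rho_i,\\
 x & \text{otherwise.}
 \end{cases}
\]
We regard $h_i$ as a function on all of $\mathbb R$. It is non-decreasing.

A \emph{sequence} is always a list $\sigma=(i_1,\dots,i_m)$ of \emph{distinct} agents. We write $h_\sigma=h_{i_m}\circ\dots\circ h_{i_1}$, and use the same notation for other families of functions. The following normal form is standard; we include the proof for completeness.

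\begin{lemma}
\label{lem:line}
The package can be delivered if and only if $h_\sigma(0)\ge\Delta$ for some sequence $\sigma$.
\end{lemma}

\begin{proof}
Given $\sigma$, let each agent in turn carry the package as far towards $t$ as it can.

Conversely, take a schedule that delivers the package. Consider the stretches of $[0,\Delta]$ over which agent $i$ carries the package to points that it has not visited before. If there are any, let $u_i$ be the beginning of the first and $v_i$ the end of the last. Agent $i$ visits $u_i$ and later $v_i$, so $|a_i-u_i|+v_i-u_i\le\rho_i$, and thus $h_i(u_i)\ge v_i$. The intervals $[u_i,v_i]$ cover $[0,\Delta]$. Start with $x=0$. While $x<\Delta$, choose an agent with $u_i\le x<v_i$ and replace $x$ by $h_i(x)\ge h_i(u_i)\ge v_i$. No agent is chosen twice.
\end{proof}

\paragraph{Relay instances.}
To treat both of our goals at once, we give each agent a threshold before which it may not act. A \emph{relay instance} consists of $\Delta>0$ and, for each agent $i$, three reals $l_i<b_i<r_i$. They define the function
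\[
 f_i(x)=\begin{cases}
 \min\{2x-l_i,\ r_i\} & \text{if } b_i\le x<r_i,\\
 x & \text{otherwise.}
 \end{cases}
\]
A sequence $\sigma$ is \emph{feasible} if $f_\sigma(0)\ge\Delta$. The instance has \emph{spread} $D$ if
\[
 r_i-l_i\le D\,(b_i-l_i)\qquad\text{for all } i.
\]
Note that $D>1$. We write $c_i=f_i(b_i)$ for the earliest point at which agent $i$ can drop off the package after having moved it.

Each $f_i$ is non-decreasing and satisfies $f_i(x)\ge x$. Moreover,
\begin{equation}
\label{eq:reach}
 f_i(x)\ge\min\{2x-l_i,\ r_i\}\qquad\text{for all } x\ge b_i.
\end{equation}
By monotonicity, a sequence remains feasible if we replace a segment of it by one that takes the package at least as far, provided that no agent is repeated. All exchanges below are of this form.

\section{Ordering the agents up to few exceptions}
\label{sec:order}

In this section we fix a relay instance of spread $D$ that has a feasible sequence. We number the agents such that
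\[
 b_1\le b_2\le\dots\le b_k .
\]
We also need a second order. We give the agents distinct \emph{ranks} $\pi(i)\in\{1,\dots,k\}$ such that $\pi(i)<\pi(j)$ implies $r_i\le r_j$.

\paragraph{The canonical sequence.}
The \emph{weight} of a sequence is the sum of $2^{-\pi(i)}$ over its agents. Two sequences have the same weight only if they consist of the same agents. Among the feasible sequences of minimum weight, let $\sigma^*$ be one whose list of successive package positions is lexicographically largest. This sequence appears only in the analysis. It has the following properties:
\begin{description}
\setlength{\itemsep}{0ex}
\item[(E1)] No feasible sequence uses a proper subset of the agents of $\sigma^*$.
\item[(E2)] No feasible sequence arises from $\sigma^*$ by replacing one agent with agents of higher rank.
\item[(E3)] No feasible sequence that uses only agents of $\sigma^*$ agrees with $\sigma^*$ on a prefix and takes the package strictly farther than $\sigma^*$ in the next step.
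\end{description}
Property (E2) holds because $\sum_{j=m+1}^k2^{-j}<2^{-m}$. Property (E3) follows from (E1) and the tie-breaking rule.

We call the agents of $\sigma^*$ \emph{used}. A used agent $i$ picks up the package at a point $x_i$ and drops it off at $y_i=f_i(x_i)$. By (E1) we have $y_i>x_i$, and hence
\[
 b_i\le x_i<r_i,\qquad c_i\le y_i=\min\{2x_i-l_i,\ r_i\}.
\]
Let $z_i$ be the pick-up point of the agent immediately before $i$ in $\sigma^*$, with $z_i=-\infty$ if $i$ comes first. We define
\[
 C(i)=\{\,j>i:\ b_j\le z_i\text{ and }c_j\le x_i\,\},\qquad
 Q(i)=\{\,j\in C(i):\ j\text{ is used after }i\,\}.
\]
The set $C(i)$ contains every agent $j>i$ that is used before $i$, since such an agent has $b_j\le x_j\le z_i$ and $c_j\le y_j\le x_i$. We think of $C(i)$ as the agents whose turn has already come, and of $Q(i)$ as those among them that are still waiting. Although $C(i)$ can be large, only its top few agents can wait. Put
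\[
 M=\lfloor 3\log D\rfloor+4 .
\]

\begin{lemma}
\label{lem:pool}
For every used agent $i$, the set $Q(i)$ is contained in the set of the $M$ highest-ranked agents of $C(i)$.
\end{lemma}

\begin{proof}
Let $w\in Q(i)$. We show that at most $M$ agents of $C(i)$ have rank at least $\pi(w)$.

Translate the line such that $l_i=0$, and write $x=x_i$, $y=y_i$, $z=z_i$. Since $w\in C(i)$, we have $z\ge b_w\ge b_i$. In particular, $i$ has a predecessor in $\sigma^*$. We claim that
\begin{equation}
\label{eq:pivot}
 0<b_i\le z<x<y\le 2x,\qquad y\le r_i\le Db_i,\qquad 2z<y .
\end{equation}
Only the last inequality needs an argument. If $2z\ge y$, then $f_i(z)\ge\min\{2z,r_i\}\ge y$. So $i$ could take over in place of its predecessor, contradicting (E1).

Call an agent $u\in C(i)$ \emph{lasting} if $r_u>y$. Since $r_w>x_w\ge y$, every agent of $C(i)$ of rank at least $\pi(w)$ is lasting. For a lasting agent $u$ we have $c_u\le x<r_u$, so $c_u=2b_u-l_u$. As $b_u\ge b_i>0$, this gives $b_u-l_u=c_u-b_u<y$. Together with the bound on the spread, we get
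\begin{equation}
\label{eq:lasting}
 -y<l_u<b_u\le z\qquad\text{and}\qquad r_u<z+Dy .
\end{equation}
We count the lasting agents in three groups, with one exchange argument for each.

\medskip
\emph{(i) Fewer than $\log D+2$ lasting agents are used after $i$.}
Let $u_1,\dots,u_m$ be these agents in the order of their use. We may assume $m\ge2$. Starting from $q_1=x_{u_1}\ge y$, let the agents $u_2,\dots,u_m$ act one directly after the other, so that $q_j=f_{u_j}(q_{j-1})$.

If $q_j\ge y_{u_j}$ for some $j\ge2$, we can replace the segment of $\sigma^*$ from $u_1$ to $u_j$ by $(u_2,\dots,u_j)$. This discards $u_1$ and contradicts (E1). Hence $q_j<y_{u_j}\le r_{u_j}$ for all $j\ge2$. By \eqref{eq:reach} and \eqref{eq:lasting} it follows that $q_j\ge2q_{j-1}-l_{u_j}>2q_{j-1}-z$, so the distance from $z$ at least doubles in every step. Therefore
\[
 Dy>q_m-z\ge2^{m-1}(y-z)>2^{m-2}y,
\]
and $m<\log D+2$.

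\medskip
\emph{(ii) Fewer than $2\log D$ lasting agents are used before $i$.}
Let $u$ and $v$ be two of these agents, with $u$ used before $v$. Their pick-up points lie in $[b_i,z]$. We claim that
\begin{equation}
\label{eq:spacing}
 y_v>2x_u .
\end{equation}
Suppose not. We let $i$ take over from $u$, and save both $u$ and $v$ to do the job of $i$ later. That is, we change
\[
 \sigma^*=(\sigma_1,u,\sigma_2,v,\sigma_3,i,\sigma_4)
 \qquad\text{into}\qquad
 \sigma'=(\sigma_1,i,\sigma_3,u,v,\sigma_4).
\]
In $\sigma'$, agent $i$ picks up the package at $x_u\ge b_i$. Since $2x_u\le2z<y\le r_i$, it carries the package to $2x_u\ge y_v$. The segment $\sigma_3$ then brings it to a point $q\ge\max\{x,2x_u\}$.

We have $l_u<x_u\le q/2$ and $r_u>y$. By \eqref{eq:reach}, agent $u$ thus reaches at least $\min\{3q/2,\,y\}$. We also have $l_v<z<q$ and $r_v>y$. So after agent $v$, the package is at least at $\min\{2q,\,y\}$, which equals $y$ because $2q\ge2x\ge y$. Hence $\sigma'$ is feasible. Its first step after $\sigma_1$ ends at $2x_u\ge y_v>y_u$. This contradicts (E3) and proves \eqref{eq:spacing}.

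Now let $u_1,\dots,u_m$ be the agents of this group in the order of their use, where we may assume $m\ge1$. By \eqref{eq:spacing}, $x_{u_{j+2}}\ge y_{u_{j+1}}>2x_{u_j}$. With \eqref{eq:pivot} we get
\[
 2^{(m-2)/2}\le2^{\lfloor(m-1)/2\rfloor}\le\frac{x_{u_m}}{x_{u_1}}\le\frac z{b_i}<\frac D2,
\]
and $m<2\log D$.

\medskip
\emph{(iii) At most two unused agents of $C(i)$ have a higher rank than $w$.}
Let $u$ be such an agent. Then $r_u\ge r_w$ and $l_u<b_u\le z<y/2$. By \eqref{eq:reach},
\[
 f_u(q)\ge\min\{3q/2,\ r_w\}\qquad\text{for all } q\ge y .
\]
Three such agents would therefore take the package from $x_w\ge y$ to at least $\min\{27x_w/8,\ r_w\}$. On the other hand, $-l_w<y\le x_w$ by \eqref{eq:lasting}, and so
\[
 y_w=\min\{2x_w-l_w,\ r_w\}\le\min\{3x_w,\ r_w\}.
\]
The three agents could thus replace $w$, contradicting (E2).

\medskip
Every agent of $C(i)$ of rank at least $\pi(w)$ falls into one of the three groups. So there are fewer than $3\log D+4$ of them, and hence at most $M$.
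\end{proof}

\section{Deciding delivery exactly}
\label{sec:exact}

\paragraph{Towards a dynamic program.}
A \emph{cut} is a triple $\kappa=(i_\kappa,L_\kappa,R_\kappa)$, consisting of an agent $i_\kappa$, called its \emph{pivot}, and a partition of $\{i_\kappa+1,\dots,k\}$ into two sets $L_\kappa$ and $R_\kappa$. The agents in $L_\kappa$ will be allowed to act only before the pivot, and those in $R_\kappa$ only after it.

We call a cut with pivot $i$ \emph{admissible} if its left set has the form $C\setminus Q$, where
\[
 C=\{\,j>i:\ b_j\le z\text{ and }c_j\le x\,\}
\]
for some thresholds $z,x\in\mathbb R\cup\{-\infty\}$, and $Q$ is a subset of the $M$ highest-ranked agents of $C$. Every non-empty such $C$ arises from thresholds $z\in\{b_1,\dots,b_k\}$ and $x\in\{c_1,\dots,c_k\}$. For each $C$ there are at most $2^M\le16D^3$ choices of $Q$. We can therefore list all admissible cuts from the input alone, and their number is
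\[
 N=\bigO(k^3D^3).
\]

If a feasible sequence exists, each used agent $i$ of $\sigma^*$ defines a cut $\kappa(i)=(i,L(i),R(i))$ with
\[
 L(i)=C(i)\setminus Q(i),\qquad R(i)=\{i+1,\dots,k\}\setminus L(i).
\]
By Lemma~\ref{lem:pool}, this cut is admissible. The next lemma says that these cuts agree with $\sigma^*$ and with one another. The agreement must include the unused agents, since the dynamic program may decide to use them.

\begin{lemma}
\label{lem:consistent}
Let $u$ and $v$ be used agents, with $u$ used before $v$.
\begin{description}
\setlength{\itemsep}{0ex}
\item[a)] If $u>v$, then $u\in L(v)$ and $L(u)\subseteq L(v)$.
\item[b)] If $v>u$, then $v\in R(u)$ and $R(v)\subseteq R(u)$.
\end{description}
\end{lemma}

\begin{proof}
If $u>v$, then $u\in C(v)$, as noted after the definition of $C(v)$. Since $u$ is not used after $v$, it lies in $L(v)$. If $v>u$, then $v$ lies either outside $C(u)$ or in $Q(u)$. In both cases $v\in R(u)$.

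For the inclusions, consider an agent $j>\max\{u,v\}$ with $j\in L(u)$. From $z_u\le z_v$ and $x_u\le x_v$ we get $j\in C(v)$. Agent $j$ is not used after $u$, and hence not after $v$. So $j\in L(v)$. This is the inclusion in a), and its contrapositive is the inclusion in b).
\end{proof}

\paragraph{Dynamic program.}
We run the dynamic program on a finite set of positions $X\subseteq[0,\Delta]$ that contains $0$ and $\Delta$. The agents are given by tables of non-decreasing functions $g_i\colon X\to X$ with
\begin{equation}
\label{eq:g}
 g_i(x)\ge\min\{f_i(x),\Delta\}\qquad\text{for all } x\in X.
\end{equation}
To mark the two ends of a schedule we add a dummy cut $o$, with $i_o=0$ and $L_o=R_o=\{1,\dots,k\}$. Below, $\alpha$ and $\beta$ range over the admissible cuts and $o$. The agents available between $\alpha$ and $\beta$ are
\[
 A(\alpha,\beta)=R_\alpha\cap L_\beta .
\]
An admissible cut $\kappa$ \emph{splits} $(\alpha,\beta)$ if
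\[
 i_\kappa\in A(\alpha,\beta),\qquad R_\kappa\subseteq R_\alpha,\qquad L_\kappa\subseteq L_\beta .
\]
In that case $A(\alpha,\kappa)$, $\{i_\kappa\}$ and $A(\kappa,\beta)$ are pairwise disjoint subsets of $A(\alpha,\beta)$.

For each $x\in X$ we compute a position $F[\alpha,\beta,x]\in X$ to which the agents of $A(\alpha,\beta)$ can bring a package from $x$:
\begin{equation}
\label{eq:dp}
 F[\alpha,\beta,x]=\max\Bigl(\{x\}\cup
 \bigl\{\,F\bigl[\kappa,\beta,\ g_{i_\kappa}(F[\alpha,\kappa,x])\bigr]\ :\ \kappa\text{ splits }(\alpha,\beta)\,\bigr\}\Bigr).
\end{equation}
If $\kappa$ splits $(\alpha,\beta)$, then $i_\kappa>\max\{i_\alpha,i_\beta\}$. So we can fill the table in order of decreasing $\max\{i_\alpha,i_\beta\}$.

\begin{lemma}
\label{lem:dp}
Given a relay instance of spread $D$, and $X$ and $g_1,\dots,g_k$ as above, we can in time $\bigO(k^9D^9|X|)$ either find a sequence $\sigma$ with $g_\sigma(0)=\Delta$ or conclude that the relay instance has no feasible sequence.
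\end{lemma}

\begin{proof}
\emph{Every entry is attained.}
By induction, $F[\alpha,\beta,x]=g_\sigma(x)$ for some sequence $\sigma$ of agents from $A(\alpha,\beta)$. The value $x$ is attained by the empty sequence. For any other value in \eqref{eq:dp}, we concatenate the sequences of the two smaller entries, with $i_\kappa$ between them. The three parts come from disjoint sets, so no agent is repeated. If $F[o,o,0]=\Delta$, we retrace and return the corresponding sequence.

\emph{The canonical sequence is not missed.}
Suppose that a feasible sequence exists. Call a contiguous, possibly empty segment $\tau$ of $\sigma^*$ \emph{closed} if each of its agents has a larger number than the neighbors of $\tau$ in $\sigma^*$. Let $\alpha$ and $\beta$ be the cuts $\kappa(\cdot)$ of the left and the right neighbor, taking $o$ for a neighbor that does not exist. We show by induction on the length of $\tau$ that
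\[
 F[\alpha,\beta,x]\ge g_\tau(x)\qquad\text{for all } x\in X .
\]
This is clear if $\tau$ is empty. Otherwise write $\tau=(\tau_1,i,\tau_2)$, where $i$ is the agent of $\tau$ with the smallest number, and let $\kappa=\kappa(i)$. Lemma~\ref{lem:consistent}\,b) gives $i\in R_\alpha$ and $R_\kappa\subseteq R_\alpha$, and Lemma~\ref{lem:consistent}\,a) gives $i\in L_\beta$ and $L_\kappa\subseteq L_\beta$. For the dummy cut these conditions hold trivially. So $\kappa$ splits $(\alpha,\beta)$. Both $\tau_1$ and $\tau_2$ are closed, and all functions $g_j$ are non-decreasing. Hence
\[
 F[\alpha,\beta,x]\ \ge\ g_{\tau_2}\bigl(g_i(F[\alpha,\kappa,x])\bigr)\ \ge\ g_{\tau_2}\bigl(g_i(g_{\tau_1}(x))\bigr)=g_\tau(x).
\]
The whole sequence $\sigma^*$ is closed, so $F[o,o,0]\ge g_{\sigma^*}(0)$. By \eqref{eq:g} and induction along $\sigma^*$, we have $g_{\sigma^*}(0)\ge\min\{f_{\sigma^*}(0),\Delta\}=\Delta$.

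\emph{Running time.}
We list the cuts and test the inclusions for all pairs of cuts in time $\bigO(N^2k)$. Each of the $\bigO(N^2|X|)$ entries then takes time $\bigO(N)$.
\end{proof}

\begin{theorem}
\label{thm:exact}
Integer instances of \BDelivery on trees can be solved in time $\bigO(n+k^9\Delta^{10})$.
\end{theorem}

\begin{proof}
An agent with $\rho_i\ge2\Delta$ can deliver the package alone, so assume that $1\le\rho_i<2\Delta$ for all $i$. Set
\[
 l_i=a_i-\rho_i,\qquad b_i=l_i+1,\qquad r_i=a_i+\rho_i .
\]
This is a relay instance of spread $4\Delta$. The functions $f_i$ and $h_i$ agree on the integers and map integers to integers. By Lemma~\ref{lem:line}, the relay instance thus has a feasible sequence if and only if the package can be delivered. We apply Lemma~\ref{lem:dp} with $X=\{0,1,\dots,\Delta\}$ and $g_i(x)=\min\{h_i(x),\Delta\}$. A sequence with $g_\sigma(0)=\Delta$ describes a schedule that respects all budgets.
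\end{proof}

\section{Approximating the budgets}
\label{sec:approx}

We now allow arbitrary rational inputs. Each agent receives a small amount of extra energy, in proportion to its own budget. One half of it bounds the spread, and the other half pays for rounding the drop-off point.

\begin{theorem}
\label{thm:fptas}
For every rational $\epsilon\in(0,1]$, there is a $(1+\epsilon)$-resource-augmented algorithm for \BDelivery on trees that uses $\bigO(n+(k/\epsilon)^{10})$ arithmetic operations on numbers of polynomial length.
\end{theorem}

\begin{proof}
Set
\[
 \delta_i=\epsilon\rho_i/2,\qquad b_i=a_i-\rho_i,\qquad l_i=b_i-\delta_i,\qquad r_i=a_i+\rho_i .
\]
This is a relay instance of spread $D=4/\epsilon+1$, and $h_i\le f_i\le h_i+\delta_i$ everywhere. If the package can be delivered with the original budgets, then by Lemma~\ref{lem:line} and monotonicity the relay instance has a feasible sequence.

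Let $X_i$ be the set of points $r_i-j\delta_i$ with $j\in\{0,1,2,\dots\}$ that lie in $[b_i,r_i]$. Let $X$ consist of $0$, $\Delta$, and the points of all sets $X_i$ that lie between them. Then $|X|=\bigO(k/\epsilon)$. For $x\in X$ with $b_i\le x<r_i$, we obtain $g_i(x)$ by rounding $f_i(x)$ up to the next point of $X_i$ and taking the minimum with $\Delta$. For all other $x\in X$, we set $g_i(x)=x$. These functions map $X$ to $X$, are non-decreasing, and satisfy \eqref{eq:g}. So Lemma~\ref{lem:dp} applies, with running time $\bigO(k^9D^9|X|)=\bigO((k/\epsilon)^{10})$.

If it finds no sequence, we report that the original budgets do not suffice. Otherwise we let each agent $i$ of the sequence carry the package from its current position $x$ to $g_i(x)$. An agent with $g_i(x)=x$ does not move. For any other agent we have $|x-a_i|\le\rho_i$ and $g_i(x)\le h_i(x)+2\delta_i$. It therefore travels a distance of
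\[
 d(p_i,a_i)+|x-a_i|+g_i(x)-x\ \le\ d(p_i,a_i)+\rho_i+2\delta_i\ \le\ (1+\epsilon)B_i .\qedhere
\]
\end{proof}

\paragraph{Smallest sufficient batteries.}
Let $\lambda^*$ be the infimum of all $\lambda$ for which the budgets $\lambda B_i$ suffice. If all $B_i$ equal $1$, this is the smallest sufficient common budget.

\begin{corollary}
\label{cor:scale}
On trees, $\lambda^*$ admits a fully polynomial-time approximation scheme.
\end{corollary}

\begin{proof}
Let $U=\min_i(d(p_i,s)+\Delta)/B_i$. Using a single agent shows that $\lambda^*\le U$. Now suppose that the budgets $\lambda B_i$ suffice. Among the agents that carry the package along the $s$-$t$-path, let $i$ have the largest budget. Then $\Delta\le k\lambda B_i$ and $d(p_i,s)\le\lambda B_i+\Delta$, so $U\le(2k+1)\lambda$. Hence $\lambda^*\in[U/(2k+1),U]$.

We run Theorem~\ref{thm:fptas} with the budgets $\lambda B_i$ for each of the $\bigO(\epsilon^{-1}\log(2k+1))$ values $\lambda=U(1+\epsilon)^{-j}$ in this interval. The smallest value for which it returns a schedule is at most $(1+\epsilon)\lambda^*$. That schedule respects the budgets $(1+\epsilon)^2\lambda^*B_i$.
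\end{proof}

\paragraph{Rings.}
The definition of \BDelivery applies unchanged to any connected graph. One more exchange removes all cycles through the source.

\begin{corollary}
\label{cor:ring}
On graphs in which every cycle passes through $s$, and in particular on rings, \BDelivery has a pseudo-polynomial exact algorithm, and a $(1+\epsilon)$-resource-augmented algorithm with running time polynomial in the input size and in $1/\epsilon$.
\end{corollary}

\begin{proof}
Take a schedule that delivers the package. Consider the last move by whose end its agent $i$ has visited $s$ at some time; the first move has this property. Let $y$ be the point where this move ends. Agent $i$ has travelled at least $d(p_i,s)+d(s,y)$. So we can replace all moves up to this one by letting $i$ walk to $s$ and carry the package to $y$ along a shortest path. None of the later moves involves $i$, and the agents of these moves never visit $s$. In particular, $y\ne s$.

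We try all choices of $i$ and of the first edge $e$ of this shortest path. For each choice, we split $s$ into one leaf per incident edge, which turns the graph into a forest. We keep the tree that contains $e$, provided that it contains $t$, and make the new leaf of $e$ the source. Agent $i$ is placed there with budget $B_i-d(p_i,s)$, provided that this is positive. All other agents that start at $s$ or outside the tree are discarded.

For the right choice, the modified schedule is a schedule in this tree. Conversely, a schedule in any of the trees gives one in the original graph, with no larger augmentation factor. It remains to apply Theorem~\ref{thm:exact} or Theorem~\ref{thm:fptas} to at most $k\deg(s)$ trees. In each of them, the distance from the source to $t$ is at most the total edge length of the graph.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Together with the weak \NP-completeness on paths~\cite{CJMW14}, our results determine the complexity of \BDelivery on trees. The problem can be solved in pseudo-polynomial time and approximated arbitrarily well in fully polynomial time, and it has no polynomial-time exact algorithm unless $\mathrm P=\mathrm{NP}$. We have not tried to minimize the exponents, and the algorithms are far from practical as stated.

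Three questions remain. First, does either result extend to \emph{graphs of bounded treewidth}? Neither extends to planar graphs unless $\mathrm P=\mathrm{NP}$~\cite{BCD20}. Second, is there a pseudo-polynomial algorithm for \emph{two packages} that approach a common target from opposite ends of a path and compete for the same agents? Third, can budgets be combined with the \emph{time and energy objectives} of~\cite{BGM18}? Our exchanges preserve feasibility, but they may slow the delivery down or use more energy in total.

\end{document}
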